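\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Cb}{Cb}

\newcommand{\domequiv}{\mathrel{\underline{\square}}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{Domination, internal fibers and Morley sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of Eagles and Jimenez. If the fibers of a definable map $f$ on a stationary type $p$ are almost internal to a minimal type $r$, then $p$ is domination equivalent to $f(p)\otimes r^{(m)}$ for some $m$, and $m$ is the rank of the fibers exactly when the internality is uniform. The proof uses one Morley sequence and a rank count, and needs neither the decomposition into minimal types nor orthogonality. It also gives a formula for $m$, and applies to superstable types of any rank.
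\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a superstable theory, a type of finite rank is built by a sequence of definable maps whose fibers are almost internal to minimal types. It is also domination equivalent to a Morley product of minimal types. Eagles and Jimenez \cite{EJ} compare these descriptions by determining what a single map $f:p\to f(p)$ contributes to the domination class of $p$. Their answer involves the notion of \emph{uniform} almost internality of Jaoui, Jimenez and Pillay \cite{JJP}, which asks that the parameters witnessing internality of a fiber can be chosen independently of its base point.

We give a new proof of their main result, \cite[Theorem A]{EJ}, in the detailed form of \cite[Theorem 3.12]{EJ}. The formula for $m$ below is an addition to their statement, and $p$ is not required to have finite rank.

\begin{theoremA}
Work in a superstable theory. Let $p\in S(A)$ be stationary, let $f:p\to f(p)$ be an $A$-definable map, and let $r\in S(B)$ be minimal. Suppose that for some $a\models p$ the fiber $\stp(a/Af(a))$ is almost $r$-internal. Let $n$ be its $U$-rank, and put
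\[
m=n-\min\{\,U(a/Ef(a)) : E\supseteq A,\ f(a)\ind_A E\,\}.
\]
Then $0\le m\le n$, and $m$ is the unique natural number such that $p$ is domination equivalent to $f(p)\otimes r^{(m)}$. Each of the following is equivalent to $m=n$:
\begin{enumerate}
\item $f$ is uniformly almost $r$-internal,
\item $p|_D$ and $(f(p)\otimes r^{(n)})|_D$ are interalgebraic for some $D\supseteq AB$,
\item $p$ is domination equivalent to $f(p)\otimes r^{(n)}$.
\end{enumerate}
When $f(p)$ is almost $r$-internal, so is the condition:
\begin{enumerate}
\item[(4)] $p$ is almost $r$-internal.
\end{enumerate}
\end{theoremA}

The proof in \cite{EJ} starts from the decomposition of finite rank types into minimal types, and deduces that domination over an $\aleph_1$-saturated model can be tested on minimal types. It then compares different fibers through nonorthogonality, and finds the $m$ realizations of $r$ by induction.

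We start instead from a set $E$ attaining the minimum above. Over such a set $f(a)$ dominates $a$, because the rank of the fiber cannot drop any further. What remains is to exchange $E$ for $m$ realizations of $r$, and one Morley sequence over $E$ supplies them all at once. Beyond forking calculus, we quote only the Lascar inequalities and the fact that a Morley sequence determines the canonical base.

The individual devices are known. Obtaining domination by making a type fork as much as possible is classical in the theory of weight, see \cite[Chapter 1, Section 4]{Pillay}. Our Morley sequence is the one used to show that certain canonical bases are internal, as in Chatzidakis \cite[Section 1]{Chatzidakis} and Palac\'in and Wagner \cite[Lemma 2.3 and Corollary 2.4]{PW}. The latter apply it to domination in \cite[Theorem 3.6]{PW}, which extends Buechler's theorem on the first level \cite[Proposition 3.1]{Buechler}. A similar sequence is applied to uniform internality in \cite[Proposition 3.10]{JJP}. Finally, moving superfluous realizations into the parameters (Lemma \ref{lem:absorb}) is a standard step, used in both \cite{PW} and \cite{EJ}. Our contribution is to show that these devices alone prove Theorem A.

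Section \ref{sec:prel} fixes the definitions and proves two lemmas on minimal types. In Subsection \ref{sub:find} we construct the realizations of $r$, and in Subsection \ref{sub:proof} we deduce Theorem A.

\section{Preliminaries}\label{sec:prel}

We work in a monster model of a superstable theory $T=T^{\mathrm{eq}}$, and use the basic properties of forking freely; see \cite[Chapter 1]{Pillay}. Parameter sets are small, and juxtaposition denotes union. The types $p,q,r,s$ are stationary types of finite tuples. We write $q|_D$ for the nonforking extension of $q$ to a set $D$ containing its parameters, and $q^{(j)}$ for its $j$-th Morley power, with $q^{(0)}$ the type of the empty tuple. If $f$ is $A$-definable and $a\models p\in S(A)$, then $f(p)$ is the stationary type $\tp(f(a)/A)$.

\begin{definition}
A tuple $x$ \emph{dominates} $y$ over $D$ if every set independent from $x$ over $D$ is independent from $y$ over $D$. We write $q\trianglerighteq s$ if this holds for some $D$, some $x\models q|_D$ and some $y\models s|_D$. The types are \emph{domination equivalent}, written $q\domequiv s$, if $q\trianglerighteq s$ and $s\trianglerighteq q$.
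\end{definition}

A tuple $x$ dominates every tuple in $\acl(Dx)$ over $D$. Domination of $y$ by $x$ persists when $D$ is enlarged independently from $xy$, so by stationarity $\trianglerighteq$ is transitive.

\begin{definition}
Let $p\in S(A)$ and $r\in S(B)$. The type $p$ is \emph{almost $r$-internal} if $a\in\acl(DC)$ for some $D\supseteq AB$, some $a\models p|_D$ and some finite set $C$ of realizations of $r$. An $A$-definable map $f$ on $p$ is \emph{uniformly almost $r$-internal} if $a\in\acl(Df(a)C)$ for some such $D$, $a$ and $C$.
\end{definition}

Here are the two facts we quote. The first is \cite[Chapter 1, Lemma 2.28]{Pillay}.

\begin{fact}\label{fact:cb}
The canonical base of a stationary type is contained in the definable closure of any infinite Morley sequence in that type.
\end{fact}

The second is a special case of the Lascar inequalities \cite[Chapter 1, Section 3]{Pillay}.

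\begin{fact}\label{fact:lascar}
If $y\in\acl(Dx)$ and $U(y/D)$ is finite, then $U(x/D)=U(x/Dy)+U(y/D)$.
\end{fact}

A type is \emph{minimal} if it is stationary of $U$-rank one. Suppose that each element of a set $C$ realizes a minimal type over a subset of $D$. A \emph{basis} of $C$ over $D$ is a tuple $c$ enumerating a maximal $D$-independent subset of $C\setminus\acl(D)$. An element of $C$ that forks with a set $X$ over $D$ lies in $\acl(DX)$, so $C\subseteq\acl(Dc)$. If $c$ is finite, its length $|c|$ equals $U(c/D)$.

\begin{lemma}\label{lem:absorb}
Let $x$ be a tuple, and let $C$ be a set of realizations of minimal types over subsets of $V$. There is a set $D$ with $V\subseteq D\subseteq VC$ such that $x\ind_V D$ and $C\subseteq\acl(Dx)$.
\end{lemma}

\begin{proof}
By finite character, there is a maximal $D$ between $V$ and $VC$ with $x\ind_V D$. Every element of $C\setminus D$ forks with $x$ over $D$, and so lies in $\acl(Dx)$.
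\end{proof}

The next lemma will give the uniqueness of $m$. It follows from the additivity of weight, but can also be checked directly.

\begin{lemma}\label{lem:cancel}
If $r$ is minimal and $q\otimes r^{(k)}\domequiv q\otimes r^{(l)}$, then $k=l$.
\end{lemma}

\begin{proof}
Put $\delta(s)=\sup\{j : s\trianglerighteq r^{(j)}\}$, which depends only on the domination class of $s$. A tuple $x\models s|_D$ dominates $e\models r^{(j)}|_D$ over $D$ if and only if $e\in\acl(Dx)$. Indeed, each coordinate of $e$ forks with $e$ over $D$, hence with any tuple dominating $e$. In that case $U(s)=U(x/De)+j$ by Fact \ref{fact:lascar}, so $\delta(s)$ is at most the finite part of the ordinal $U(s)$. It therefore suffices to prove that $\delta(q\otimes r^{(l)})=\delta(q)+l$.

For the inequality $\ge$, adjoin $c\models r^{(l)}|_{Dx}$ to tuples $x$ and $e$ witnessing $\delta(q)$ over $D$. For $\le$, let $(x,c)\models(q\otimes r^{(l)})|_D$, and let $e\models r^{(j)}|_D$ lie in $\acl(Dxc)$. Lemma \ref{lem:absorb} gives a subtuple $e'$ of $e$ with $x\ind_D e'$ and $e\in\acl(De'x)$. The other coordinates of $e$ witness $j-|e'|\le\delta(q)$ over $De'$, and $|e'|=U(e'/Dx)\le U(c/Dx)=l$.
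\end{proof}

\section{Domination and internal fibers}

In this section $p$, $f$, $r$, $n$ and $m$ are as in Theorem A. The rank $n$ is finite by almost internality, and clearly $0\le m\le n$. All realizations of $p$ are conjugate over $A$, so $n$ and $m$ may be computed from any of them.

\subsection{Finding realizations of the minimal type}\label{sub:find}

\begin{lemma}\label{lem:main}
There are $D\supseteq AB$, $a'\models p|_D$ and $c\models r^{(m)}|_{Df(a')}$ such that $c\in\acl(Da')$.
\end{lemma}

\begin{proof}
By hypothesis there are $a\models p$, with image $b=f(a)$, a set $W\supseteq ABb$ and a finite set $C$ of realizations of $r$ such that
\[
a\ind_{Ab}W \qquad\text{and}\qquad a\in\acl(WC).
\]
Choose $E\supseteq A$ with $b\ind_A E$ and $U(a/Eb)=n-m$. After conjugating $E$ over $Aa$, we may assume that $W\ind_{Aa}E$. By transitivity $W\ind_{Ab}E$, and hence $W\ind_A E$.

\smallskip
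\emph{Step 1: replacing $E$ by a Morley sequence.}
Let $(a_i,W_i,C_i)_{i<\omega}$ be a Morley sequence in $\stp(a,W,C/E)$ beginning with $(a,W,C)$, and put
\[
V=\bigcup_{i\ge1}W_i, \qquad F=V\cup\bigcup_{i\ge1}C_i.
\]
Thus $aW\ind_E F$. We claim that
\begin{equation}\tag{$*$}\label{eq:F}
W\ind_A F, \qquad a\ind_A V, \qquad U(a/Fb)=n-m.
\end{equation}
The first statement follows from $W\ind_A E$ and $W\ind_E F$. For the second, the $W_i$ are independent over $E$ and each satisfies $W_i\ind_A E$, so $V\ind_A E$. Together with $V\ind_E a$, this gives $V\ind_A a$. For the third, $\acl(F)$ contains $a_i$ for all $i\ge 1$. By Fact \ref{fact:cb} it contains $\Cb(\stp(a/E))=\Cb(\stp(a/EF))$, so $a\ind_F E$. As also $a\ind_E F$ and $b\in\dcl(Aa)$, we get $U(a/Fb)=U(a/EFb)=U(a/Eb)$.

\smallskip
\emph{Step 2: extracting $m$ elements.}
Each element of $C_i$ realizes a conjugate of $r$ over a subset of $W_i$. By Lemma \ref{lem:absorb} and \eqref{eq:F}, there is $D_0$ with $V\subseteq D_0\subseteq F$ such that $a\ind_A D_0$ and $F\subseteq\acl(D_0a)$. Let $d$ be a basis of $F\setminus D_0$ over $D_0$, so that $\acl(D_0d)=\acl(F)$. By \eqref{eq:F} we have $d\ind_{D_0}W$, and in particular $d\ind_{D_0}b$. Fact \ref{fact:lascar}, applied over $D_0b$, bounds the length of every finite subtuple of $d$ by $U(a/D_0b)=n$. So $d$ is finite, and the same fact gives
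\[
|d|=U(d/D_0b)=U(a/D_0b)-U(a/Fb)=m.
\]

\smallskip
\emph{Step 3: returning from the conjugates of $r$ to $r$.}
Apply Lemma \ref{lem:absorb} to the tuple $d$ and the set $C$, over $D_0W$. Since $d\ind_{D_0}W$, we obtain $D\supseteq D_0W$ with $d\ind_{D_0}D$ and $C\subseteq\acl(Dd)$. In the other direction, $d\in\acl(D_0a)\subseteq\acl(DC)$. A basis $c$ of $C$ over $D$ is therefore interalgebraic with $d$ over $D$. As $U(d/D)=m$, it realizes $r^{(m)}|_D$.

Finally, choose $a'\models\tp(a/D_0d)$ with $a'\ind_{D_0d}D$. Then $a'd\ind_{D_0}D$ and $a'\ind_A D_0$, so $a'\models p|_D$. Moreover $c\in\acl(Dd)\subseteq\acl(Da')$. From $b\ind_A D_0d$ we get $f(a')\ind_A D_0d$, and then $f(a')\ind_A Dd$ by the choice of $a'$. Hence $c\ind_D f(a')$, as required.
\end{proof}

\subsection{Domination and uniform internality}\label{sub:proof}

\begin{proof}[Proof of Theorem A]
Take $D$, $a\models p|_D$ and $c$ as given by Lemma \ref{lem:main}, and put $b=f(a)$. The tuple $bc$ realizes $(f(p)\otimes r^{(m)})|_D$ and lies in $\acl(Da)$, so $a$ dominates it over $D$. By Fact \ref{fact:lascar},
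\[
U(a/Dbc)=n-m.
\]
Conversely, suppose that $bc\ind_D X$. Then $b\ind_{Dc}X$ and $b\ind_A Dc$, so $b\ind_A DcX$. The definition of $m$, applied to $E=DcX$, gives
\[
U(a/DbcX)\ge n-m=U(a/Dbc).
\]
Thus $a\ind_{Dbc}X$, and so $a\ind_D X$. This proves that $p\domequiv f(p)\otimes r^{(m)}$. The exponent is unique by Lemma \ref{lem:cancel}.

If $m=n$, then $a\in\acl(Dbc)$, which gives both (1) and (2). Clearly (2) implies (3), and (3) implies $m=n$ by uniqueness.

Now assume (1), and change notation so that $D$, $a$ and $C$ witness it, again with $b=f(a)$. Let $c$ be a basis of $C$ over $Db$. Then $c\ind_D b$, so $b\ind_A Dc$, while $a\in\acl(Dcb)$. Taking $E=Dc$ shows that $m=n$.

Condition (4) always implies (1). Suppose finally that (1) is witnessed over $D$, and that almost $r$-internality of $f(p)$ is witnessed over $D'$. Let $a\models p|_{DD'}$. By stationarity, there are finite sets $C,C'$ of realizations of $r$ with $a\in\acl(Df(a)C)$ and $f(a)\in\acl(D'C')$. Then $a\in\acl(DD'CC')$, which is (4).
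\end{proof}

\begin{remark}
Superstability was used only to make $\delta$ finite in Lemma \ref{lem:cancel}. So in any stable theory we still have $p\domequiv f(p)\otimes r^{(m)}$, with $m$ given by the same formula, and this $m$ equals $n$ exactly when $f$ is uniformly almost $r$-internal.
\end{remark}

\end{document}
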